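# A short proof of duality for the generalized factorization bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponte, Fampa and Lee introduced a convex relaxation of the generalized maximum-entropy sampling problem and a closed-form optimal solution of its dual. We derive validity, convexity, strong duality and optimality of the closed form from one elementary inequality and one limit. The proof uses no derivatives, subdifferentials or nonlinear duality theory, and it allows side constraints. It also shows that a parameter ε in the original closed form must in general be set to zero.

## 1. The theorem

Let $C=FF^\top$ with $F\in\mathbb R^{n\times k}$. Let $t,s$ be integers with $1\le t\le\operatorname{rank}C$ and $t\le s<n$. Given vectors $0\le l\le c$, put
$$P=\{x\in\mathbb R^n:\ \mathbf e^\top x=s,\ Ax\le b,\ l\le x\le c\}.$$
Write $F(x)=F^\top\operatorname{Diag}(x)F$ and $d(\Theta)=\operatorname{diag}(F\Theta F^\top)$. Then $d(\Theta)^\top x=\Theta\bullet F(x)$, where $\bullet$ is the trace inner product. We use $\log0=\sup\emptyset=-\infty$.

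For $X\succeq0$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, and $\Theta\succ0$ with eigenvalues $\beta_1\le\beta_2\le\cdots$, define
$$f(X)=\sum_{i\le t}\log\lambda_i,\qquad \Delta(\Theta)=-\sum_{i\le t}\log\beta_i .$$
The constrained generalized maximum-entropy sampling problem is
$$z=\sup\{f(C[S,S]):\ S=\operatorname{supp}x,\ x\in P\cap\{0,1\}^n\}.$$

Let $X=\sum_{i=1}^k\lambda_iu_iu_i^\top\succeq0$ be a spectral decomposition, and set $\lambda_0=\infty$. As Step 1 below reproves, exactly one pair $(\iota,\delta)$ satisfies
$$\iota\in\{0,\dots,t-1\},\qquad \lambda_\iota>\delta\ge\lambda_{\iota+1},\qquad (t-\iota)\delta=\sum_{i>\iota}\lambda_i. \tag{1}$$
Let $\mathcal K$ be the convex set of positive semidefinite $k\times k$ matrices of rank at least $t$. Define
$$\Gamma(X)=\sum_{i\le\iota}\log\lambda_i+(t-\iota)\log\delta,\qquad\text{and, for }X\in\mathcal K,\qquad T(X)=\sum_{i=1}^k\frac{u_iu_i^\top}{\max(\lambda_i,\delta)}.$$
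The problems called DDGFact and DGFact in [PFL] are
$$z_R=\sup_{x\in P}\Gamma(F(x)) \tag{R}$$
and
$$\begin{aligned}z_D=\inf\ \ &\Delta(\Theta)-t+\nu^\top c-\upsilon^\top l+\pi^\top b+\tau s\\ \text{s.t. }\ &d(\Theta)=\nu-\upsilon+A^\top\pi+\tau\mathbf e,\quad \Theta\succ0,\quad \upsilon,\nu,\pi\ge0.\end{aligned}\tag{D}$$
For fixed $\Theta$, (D) is a linear program in $(\upsilon,\nu,\pi,\tau)$. Call its optimal solutions *best multipliers* for $\Theta$.

When there are no side constraints $Ax\le b$, [PFL] uses the following *sorting multipliers*. Put $d=d(\Theta)$ and start from $y=l$. In order of decreasing $d_i$, raise each $y_i$ as far as $y_i\le c_i$ and $\mathbf e^\top y\le s$ permit. Let $\tau=d_i$ for the first $i$ left with $y_i<c_i$, or $\tau=0$ if there is none. Set $\nu=(d-\tau\mathbf e)_+$ and $\upsilon=(\tau\mathbf e-d)_+$.

**Theorem.**

**(a) Convex relaxation.** $\Gamma$ is concave and $\Delta$ is convex. We have $f(X)\le\Gamma(X)$, with equality exactly when $\operatorname{rank}X\le t$, and
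$$z\le\sup_{x\in P}f(F(x))\le z_R.$$

**(b) Explicit dual optimum.** Suppose (R) has a feasible point of finite value. Then (R) attains its optimum and $z_R=z_D$. For every optimal $\hat x$, the matrix $T(F(\hat x))$, together with any best multipliers, is optimal for (D). Without side constraints, the sorting multipliers are best multipliers.

**(c) Comparison with the spectral bound.** $z_D\le f(C)+t\log(s/t)$.

The paper [PFL] does not label one result as its main theorem. Its introduction highlights the optimality of the closed form, the last theorem of its §3, which is in (b). I include (a) and (c) to cover the theoretical claims of its abstract as well.

## 2. Previous work and what is new

For $t=s$, the relaxation, condition (1) and the dual matrix are due to Nikolov [N]. Li and Xie [LX] gave a Lagrangian derivation and constructed dual solutions. Chen, Fampa and Lee treated side constraints and the spectral comparison [CFL1], and directional derivatives at singular matrices [CFL2].

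The case $t\le s$ and the optimality of the closed form are due to Ponte, Fampa and Lee [PFL]. Theirs is the simplest earlier proof I know, although I could not search the recent literature. The simplifications are as follows.

| Ingredient in [PFL] | Replacement here |
|---|---|
| Nikolov's lemma on (1), cited | The explicit formula (2) |
| A conjugate computed by majorization, a lemma of [LX] and KKT conditions | The chain (5) |
| A second conjugate computed from the subdifferential of a spectral function | The same chain |
| Slater's theorem, the derivative theorem of [CFL2], an exchange lemma, and a case analysis of fixed, integral and fractional coordinates | The limit in Step 3 and linear programming duality |

Part (b) is also more general than the original, which assumes binary $l,c$ and no side constraints.

One correction is necessary. The dual matrix in [PFL] is $T(F(\hat x))$ increased by $\varepsilon/\delta$ on $\ker F(\hat x)$, for an arbitrary $\varepsilon>0$. With this perturbation, the optimality claim can be false. Section 4 gives a counterexample and proves the printed claim under a necessary and sufficient condition.

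Several ideas are borrowed. As I recall, the vector $\mu$ below appears in Nikolov's rounding analysis, and a formula like (2) appears in work on sparsity norms [KTR]. Step 3 adapts Minty's limiting trick [M], and its conclusion is an analogue of the Kiefer–Wolfowitz criterion [KW].

Beyond basic linear algebra and compactness, the proof uses only linear programming duality and the continuity of eigenvalues and matrix square roots.

## 3. Proof

### Step 1. A formula for δ

For $a\ge\lambda_t$, let
$$h(a)=\sum_{i\le t}\max(\lambda_i,a)=\max_{0\le j<t}\{\lambda_1+\dots+\lambda_j+(t-j)a\}.$$
Condition (1) says precisely that $\delta\ge\lambda_t$, that $h(\delta)=\operatorname{tr}X$, and that $\iota$ counts the eigenvalues exceeding $\delta$. The right-hand side above is a maximum of strictly increasing affine functions. It therefore equals $\operatorname{tr}X$ at exactly one point,
$$\delta=\min_{0\le j<t}\ \frac1{t-j}\sum_{i>j}\lambda_i, \tag{2}$$
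and this point is at least $\lambda_t$. So (1) has a unique solution.

By (2), $\delta$ is continuous in $X$ and is positive exactly on $\mathcal K$. Hence
$$T(X)=2\Big(X+\delta I+\sqrt{(X-\delta I)^2}\Big)^{-1}$$
is continuous on $\mathcal K$.

Put $\mu_i=\max(\lambda_i,\delta)$ for $i\le t$, and $\mu_i=0$ for $i>t$. Then
$$\sum_i\mu_i=\sum_i\lambda_i,\qquad \Gamma(X)=\sum_{i\le t}\log\mu_i. \tag{3}$$
Thus $\mu$ is obtained by moving the mass of the last $k-t$ eigenvalues onto the first $t$.

### Step 2. One inequality

**Lemma.** For $X\in\mathcal K$ and $\Theta\succ0$,
$$\Gamma(X)\le\Delta(\Theta)+\Theta\bullet X-t. \tag{4}$$
Moreover, $\Delta(T(X))=\Gamma(X)$ and $T(X)\bullet X=t$.

*Proof.* We have
$$\Theta\bullet X\ \ge\ \sum_i\beta_i\lambda_i\ \ge\ \sum_{i\le t}\beta_i\mu_i\ \ge\ \sum_{i\le t}\big(1+\log(\beta_i\mu_i)\big)\ =\ t-\Delta(\Theta)+\Gamma(X). \tag{5}$$

The first inequality is the classical trace inequality, whose proof we recall. Let $q_j$ be orthonormal eigenvectors of $\Theta$ for the $\beta_j$, and fix $m\le k$. The weights $w_j=\sum_{i\le m}(u_i^\top q_j)^2$ lie in $[0,1]$ and sum to $m$. Hence $\sum_{i\le m}u_i^\top\Theta u_i=\sum_jw_j\beta_j\ge\sum_{i\le m}\beta_i$. Multiply by $\lambda_m-\lambda_{m+1}\ge0$, where $\lambda_{k+1}=0$, and sum over $m$.

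For the second inequality, (3) gives
$$\sum_i\beta_i(\lambda_i-\mu_i)=\sum_i(\beta_i-\beta_t)(\lambda_i-\mu_i)\ge0,$$
because both factors are nonpositive for $i\le t$ and nonnegative for $i>t$. The third inequality is $a\ge1+\log a$.

Finally, the $t$ smallest eigenvalues of $T(X)$ are $1/\mu_1,\dots,1/\mu_t$, so $\Delta(T(X))=\Gamma(X)$. By (1), $T(X)\bullet X=\iota+\sum_{i>\iota}\lambda_i/\delta=t$. ∎

### Step 3. Proof of (b)

By Step 1, $\exp\Gamma(F(x))=\prod_{i\le t}\mu_i$ is continuous on the compact set $P$. So (R) attains its optimum. Let $\hat x$ be any optimal point and put $X=F(\hat x)$. The optimal value is finite, so $X\in\mathcal K$.

Fix $y\in P$. For $0<\alpha<1$, let
$$X_\alpha=(1-\alpha)X+\alpha F(y)=F\big((1-\alpha)\hat x+\alpha y\big).$$
Since $X_\alpha\succeq(1-\alpha)X$, we have $X_\alpha\in\mathcal K$. Optimality of $\hat x$ and the Lemma give
$$\Gamma(X_\alpha)\le\Gamma(X)\le\Gamma(X_\alpha)+T(X_\alpha)\bullet X-t.$$
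Thus $T(X_\alpha)\bullet X\ge t$. But
$$(1-\alpha)\,T(X_\alpha)\bullet X+\alpha\,T(X_\alpha)\bullet F(y)=T(X_\alpha)\bullet X_\alpha=t,$$
so $T(X_\alpha)\bullet F(y)\le t$. Letting $\alpha\downarrow0$ gives $T(X)\bullet F(y)\le t$. Equality holds at $y=\hat x$, so
$$\max_{y\in P}\,T(X)\bullet F(y)=t. \tag{6}$$

For fixed $\Theta$, problem (D) is, up to the constant $\Delta(\Theta)-t$, the linear programming dual of $\max_{y\in P}d(\Theta)^\top y$. Hence best multipliers exist and give the objective value
$$D(\Theta)=\Delta(\Theta)-t+\max_{y\in P}\Theta\bullet F(y). \tag{7}$$
By (4), $D(\Theta)\ge z_R$ for every $\Theta\succ0$. By (6) and the Lemma, $D(T(X))=\Gamma(X)=z_R$. This proves both $z_D=z_R$ and the optimality of $T(X)$.

It remains to check the sorting multipliers, for any $\Theta\succ0$. They are feasible because $d=\nu-\upsilon+\tau\mathbf e$. The point $y$ built with them lies in $P$. By construction, and since $d\ge0$, it has $y_i=c_i$ whenever $\nu_i>0$ and $y_i=l_i$ whenever $\upsilon_i>0$. Therefore
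$$\nu^\top c-\upsilon^\top l+\tau s=d^\top y,$$
and they are best multipliers by weak linear programming duality. ∎

### Step 4. Proof of (a)

Off $\mathcal K$, both $f$ and $\Gamma$ equal $-\infty$. On $\mathcal K$, we have $\mu_i\ge\lambda_i>0$ for $i\le t$. So (3) gives $f\le\Gamma$, with equality exactly when $\sum_{i>t}\lambda_i=0$.

For binary $x$ with support $S$, let $F_S$ consist of the rows of $F$ indexed by $S$. The matrices $C[S,S]=F_SF_S^\top$ and $F(x)=F_S^\top F_S$ have the same nonzero eigenvalues. This gives the bounds on $z$.

The Lemma and $f\le\Gamma$ yield, for $X\in\mathcal K$ and $\Theta\succ0$ respectively,
$$\Gamma(X)=\min_{\Theta\succ0}\{\Delta(\Theta)+\Theta\bullet X-t\},\qquad \Delta(\Theta)-t=\max_{W\in\mathcal K}\{f(W)-\Theta\bullet W\}.$$
The minimum is attained at $T(X)$ and the maximum at $W=\sum_{j\le t}q_jq_j^\top/\beta_j$. These are the two conjugate formulas behind the Lagrangian derivations in [PFL]. They express $\Gamma$ as a minimum of affine functions and $\Delta$ as a maximum of affine functions, so $\Gamma$ is concave and $\Delta$ is convex. ∎

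### Step 5. Proof of (c)

We use a regularized form of the certificate in [PFL], which works for every factorization $F$. For $\eta>0$, take $\Theta=\frac ts(F^\top F+\eta I)^{-1}$. Then
$$F\Theta F^\top=\tfrac ts\,C(C+\eta I)^{-1}\preceq\tfrac tsI.$$
Thus $\tau=t/s$, $\nu=0$, $\pi=0$ and $\upsilon=\tau\mathbf e-d(\Theta)\ge0$ are feasible for (D). Since $\upsilon^\top l\ge0$,
$$z_D\le\Delta(\Theta)=\sum_{i\le t}\log(\lambda_i(C)+\eta)+t\log(s/t).$$
Let $\eta\downarrow0$. ∎

## 4. The parameter ε in the original statement

Keep $\hat x$ and $X$ from Step 3, and let $\Pi$ be the orthogonal projector onto $\ker X$. The matrix printed in [PFL] is
$$\Theta_\varepsilon=T(X)+(\varepsilon/\delta)\Pi,\qquad\text{“for any }\varepsilon>0\text{”}.$$

**Counterexample.** Take $C=F=I_2$, $s=t=1$, $l=0$ and $c=\mathbf e$, with no side constraints. Then $\Gamma(F(x))=\log(x_1+x_2)=0$ on $P$. So $\hat x=(1,0)$ is optimal and $z_D=0$.

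Here $\Theta_\varepsilon=\operatorname{Diag}(1,1+\varepsilon)$, and the sorting multipliers are $\tau=1$, $\nu=(0,\varepsilon)$, $\upsilon=0$. The objective value is $\varepsilon$, so this solution is not optimal for any $\varepsilon>0$.

The step that fails in [PFL] is the use of $d(\Theta_\varepsilon)$ as a gradient. In the direction $(-1,1)$ it gives the derivative $\varepsilon$, whereas the true derivative is $0$.

**Proposition.** The matrix $\Theta_\varepsilon$, with best multipliers, is optimal for every $\varepsilon>0$ if and only if $\ker F(\hat x)\subseteq\ker F(y)$ for all $y\in P$. This holds in particular when $\operatorname{rank}F(\hat x)=\operatorname{rank}C$.

*Proof.* Let $M=\max_{y\in P}\Pi\bullet F(y)\ge0$. Since $F(y)\succeq0$, the kernel condition is equivalent to $M=0$.

Since $\operatorname{rank}X\ge t$, the perturbation leaves the $t$ smallest eigenvalues of $T(X)$ unchanged. Hence $\Delta(\Theta_\varepsilon)=z_D$. By (6), $0\le T(X)\bullet F(y)\le t$ on $P$, so (7) gives
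$$\varepsilon M/\delta-t\ \le\ D(\Theta_\varepsilon)-z_D\ \le\ \varepsilon M/\delta .$$
If $M=0$, every $\Theta_\varepsilon$ is optimal. If $M>0$, optimality fails for large $\varepsilon$.

Finally, if $\operatorname{rank}F(\hat x)=\operatorname{rank}C$, then $\ker F(\hat x)=\ker F\subseteq\ker F(y)$ for all $y$. ∎

The printed claim therefore holds exactly under this kernel condition. With $\varepsilon=0$ it holds without the condition, by part (b).
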